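\documentclass[11pt,a4paper]{amsart}
\usepackage{mathtools,amssymb,amsthm,bm,stmaryrd}
\usepackage{geometry}
\usepackage{enumitem}
\setenumerate[1]{label={\upshape(\arabic*)},nosep}
\setitemize{nosep}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
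\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\nor}{\mathrm{n}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\height}{ht}

\begin{document}
\title[Existence of perfectoid towers]{Existence of perfectoid towers and singularities of generic fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete Noetherian local domain of mixed characteristic with perfect residue field. We prove that some module-finite extension of $R$ admits a perfectoid tower whenever $R[1/p]$ is regular or has quotient singularities. This covers all isolated singularities. In the opposite direction, if such an extension exists, then the normalization of $R[1/p]$ is log canonical wherever it is $\Q$-Gorenstein. Consequently, all such rings of dimension $d$ have a module-finite extension with a perfectoid tower if and only if $d\leq 2$. We also show that a normal $\Q$-Gorenstein ring $R$ with a perfectoid tower arising from $(R,p)$ is itself log canonical.
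\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In characteristic $p$, the perfection of a reduced Noetherian ring $S$ is the union of the Noetherian rings $S^{1/p^i}$, and many theorems are proved by estimates along this chain. In mixed characteristic, perfectoid rings replace the perfection, and the \emph{perfectoid towers} $R_0\to R_1\to\cdots$ of S.~Ishiro, K.~Nakazato and K.~Shimomoto \cite{INS25} replace the chain. Suppose that $R_0$ is a complete Noetherian local domain with perfect residue field. A tower over $R_0$ then has a \emph{small tilt}, which is a Noetherian ring of characteristic $p$. K.~Hayashi \cite{Hay26a} showed that the small tilt has the same dimension, embedding dimension and depth as $R_0$, and Ishiro--Shimomoto \cite{IS25} showed that the $R_i$ form a lim Cohen--Macaulay sequence. Such results apply only when a tower exists, which is why \cite{IS25} singles out the \emph{existence problem} for perfectoid towers. That problem is the subject of this paper.

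We start with what is known. Towers have been constructed from log-regular structures \cite{INS25}, from prisms and Frobenius lifts \cite{Ish26,IS25,Hay26b}, and by gluing other towers \cite{Hay26a}. A further construction comes from ramification theory:

\begin{proposition}[{\cite{And06}, \cite[Theorem 1.2]{HIS26}}]
\label{prop:Andreatta}
Let $k$ be a perfect field, and let $R$ be a normal domain that is a module-finite extension of $A=W(k)\llbracket x_1,\ldots,x_n\rrbracket$. If $R[1/p]$ is \'etale over $A[1/p]$, then some module-finite extension of $R$ admits a perfectoid tower.
\end{proposition}

On the other hand, T.~Yamaguchi found simple rings without towers, including the following.

\begin{proposition}[{\cite[Theorem 1.2]{Yam26}}]
\label{prop:Yam}
No perfectoid tower arises from $(R,p)$ if $R$ is $W(k)\llbracket x,y,z\rrbracket/(p^2+x^p+yz)$, or if $R$ is $W(k)\llbracket x,y,z\rrbracket/(x^p+y^p+z^p)$ and $p\geq5$.
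\end{proposition}

From now on, $R$ is a complete Noetherian local domain of mixed characteristic $(0,p)$ and dimension $d$, with perfect residue field. To produce lim Cohen--Macaulay sequences or perfectoid algebras over $R$, a tower over a finite extension is as good as a tower over $R$. We say that $R$ \emph{potentially admits a perfectoid tower} if there is a module-finite extension of local rings $R\subset R_0$ and a perfectoid tower arising from $(R_0,I_0)$ for some ideal $I_0$. Even this is a real restriction: C.~Anghel and F.~Chindea \cite[Theorem 1.4]{AC26} constructed, for each $d\geq4$, rings $R$ without lim Cohen--Macaulay sequences, and by \cite{IS25} no finite extension domain of these rings has a tower.

Our first result (\S\ref{s:exist}) is an existence theorem that puts no condition on $R/pR$ and asks for no additional structure on $R$.

\begin{theoremA}[Theorem \ref{thm:exist}]
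\label{thm:A}
Suppose that the normalization of $R[1/p]$ is regular or, more generally, has quotient singularities. Then $R$ potentially admits a perfectoid tower. The tower and its tilt can be chosen to consist of complete Noetherian normal local domains.
\end{theoremA}

In particular, the theorem applies to every isolated singularity. By \cite[Corollary 3.52, Lemma 3.55]{INS25}, such a ring therefore has an integral extension whose $p$-adic completion is perfectoid, with tilt equal to the completed perfection of a \emph{Noetherian} normal domain of dimension $d$.

Unlike Proposition \ref{prop:Andreatta}, Theorem \ref{thm:A} allows Noether normalizations to ramify in characteristic zero, and its proof does not use almost purity. After a finite cover, we present a torus bundle over $\Spec R[1/p]$ as a multigraded complete intersection. We approximate its equations by equations in characteristic $p$, following an idea from Scholze's work on weight-monodromy \cite{Sch12}, and choose the new equations so that they define a smooth space over $k((t))$. Their lift then carries a Frobenius with bounded poles along $t=0$, in the spirit of Monsky--Washnitzer \cite{MW68}. Specializing at $p=t^{p^i}$ and normalizing produces a tower, and Newton's method, as in Elkik \cite{Elk73}, maps $R$ into it. A related passage from smooth generic fibers to characteristic $p$ was used by Hansen--Zavyalov \cite{HZ23} to study nearby cycles.

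Our second result (\S\ref{s:lc}) shows that a hypothesis on the singularities of $R[1/p]$ is unavoidable.

\begin{theoremA}[Theorem \ref{thm:lc}]
\label{thm:B}
\leavevmode
\begin{enumerate}
\item If $R$ potentially admits a perfectoid tower, then the normalization of $R[1/p]$ is log canonical at every point where it is $\Q$-Gorenstein.
\item If $R$ is normal and there is a perfectoid tower arising from $(R,p)$, then $R$ is log canonical at every point where it is $\Q$-Gorenstein.
\end{enumerate}
\end{theoremA}

The obstructions in \cite{Yam26} come from the first map of a tower arising from $(R,p)$. The obstruction in (1) is asymptotic, so it is independent of $I_0$ and survives finite extensions. It is an analogue of the fact that singularities with suitable finite endomorphisms are log canonical \cite{BdFF12,BH14}; see also \cite{BMP24} for the relation between perfectoid purity and log canonicity. The main difficulty here is wild ramification. We show that along a given divisor the Jacobian defect of $R_i$ decays like $p^{-i}$, while the wild contribution grows at most linearly in $i$.

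The two theorems determine the dimensions in which the existence problem has a positive answer up to finite extension.

\begin{theoremA}[Corollary \ref{cor:dim}]
\label{thm:C}
If $d\leq2$, then $R$ potentially admits a perfectoid tower. For every prime $p$ and every $d\geq3$, the $d$-dimensional domain $\Z_p\llbracket x_1,\ldots,x_d\rrbracket/(x_1^4+x_2^4+x_3^4)$ does not.
\end{theoremA}

Log terminal surface singularities in characteristic zero are quotient singularities. Thus, for normal $\Q$-Gorenstein rings of dimension three, the only case that we leave undecided is that in which $R[1/p]$ is log canonical but not log terminal.

\medskip\noindent
\textbf{Notations and conventions.}
\begin{itemize}
\item The ring $R$ is always as above, and $n\coloneqq d-1$. We fix a finite injection $A\coloneqq W\llbracket x_1,\ldots,x_n\rrbracket\hookrightarrow R$, where $W=W(k)$ for a perfect field $k$. We keep $A$ when we replace $R$ by a finite extension.
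\item The letter $q$ denotes a power of $p$.
\item The normalization of a domain $T$ is written $T^\nor$. The part of degree $m$ of a graded ring $E$ is written $[E]_m$.
\item A pair $(T,(a))$ is abbreviated to $(T,a)$. An element is \emph{$a$-torsion} if it is killed by a power of $a$.
\end{itemize}

\section{Perfectoid towers and approximate Frobenius lifts}
\label{s:towers}

In this section, we recall the facts on perfectoid towers that we need, and then give a method for constructing towers (Proposition \ref{prop:special}).

\begin{definition}[{\cite[Definitions 3.4 and 3.21]{INS25}}]
\label{def:tower}
Let $\bm R=\{R_i\}_{i\geq0}$ be a sequence of ring maps $R_0\to R_1\to\cdots$, and let $I_0\subset R_0$ be a principal ideal. Then $\bm R$ is a \emph{perfectoid tower arising from $(R_0,I_0)$} if the following hold for all $i\geq0$.
\begin{itemize}[leftmargin=4em]
\item[\textbf{(a)}] $p\in I_0$.
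\item[\textbf{(b)}] The map $R_i/I_0R_i\to R_{i+1}/I_0R_{i+1}$ is injective.
\item[\textbf{(c,\,d)}] Its image is the set of $p$-th powers. Thus Frobenius induces a surjection $F_i\colon R_{i+1}/I_0R_{i+1}\to R_i/I_0R_i$.
\item[\textbf{(e)}] $I_0R_i$ lies in the Jacobson radical of $R_i$.
\item[\textbf{(f)}] There is a principal ideal $I_1\subset R_1$, independent of $i$, such that $I_1^p=I_0R_1$ and $I_1$ generates $\Ker F_i$.
\item[\textbf{(g)}] The $I_0$-torsion of $R_i$ is killed by $I_0$, and $F_i$ induces a bijection from the $I_0$-torsion of $R_{i+1}$ to that of $R_i$.
\end{itemize}
The \emph{small tilt} is $R_0^{s.\flat}\coloneqq\varprojlim_{F_i}R_i/I_0R_i$.
\end{definition}

\begin{theorem}[{\cite[Proposition 3.10, Theorem 3.35, Lemmas 3.36 and 3.39]{INS25}}]
\label{thm:INS}
The small tilt $S$ of a perfectoid tower is reduced. There is an element $f\in S$ such that $S$ is $f$-adically complete and the system $\{R_i/I_0R_i\}_{i\geq0}$ is isomorphic to
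\[
S/fS\to S/f^pS\to S/f^{p^2}S\to\cdots,
\]
where the maps are induced by Frobenius.
\end{theorem}

Ishizuka \cite{Ish26} obtains towers by specializing a ring with a Frobenius lift along the Frobenius translates of a distinguished element. The next proposition shows that, after normalization, it suffices to have maps that agree with Frobenius up to a bounded loss of precision.

\begin{proposition}
\label{prop:special}
Let $C$ be a complete Noetherian local ring whose maximal ideal contains $p$ and an element $t$. Put $\ol C\coloneqq C/pC$ and $C_q\coloneqq C/(p-t^q)$. Assume the following.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $p$ is a nonzerodivisor on $C[1/t]$.
\item $\ol C[1/t]$ is nonzero and regular, and $C_q[1/t]$ is regular for $q\gg0$.
\item There is an integer $\kappa\geq0$ such that for all $q\gg0$ there is a ring map $\psi_q\colon C_q\to C_{pq}$ with $\psi_q(t)=t^p$ and $\psi_q(u)\equiv u^p\pmod{t^{pq-\kappa}}$ for all $u\in C$.
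\end{enumerate}
Let $S=(\ol C/\p)^\nor$, where $\p$ is a minimal prime of $\ol C$ with $t\notin\p$. Then there is an integer $\beta$ such that for all $q\gg0$ there is a perfectoid tower $\bm R$ arising from $(R_0,t^{q-\beta})$ with small tilt $S$. Each $R_i$ is a normal local domain of dimension $\dim S$, is finite over $C$, and is a direct factor of the integral closure of $C$ in $C_{qp^i}[1/t]$.
\end{proposition}

\begin{proof}
Throughout, $q$ is sufficiently large.

\textsc{Step 1}. Let $\ol D$ and $D_q$ be the quotients of $\ol C$ and $C_q$ by their $t$-torsion. The map $\psi_q$ induces a map $D_q\to D_{pq}$, and we will use only this induced map. Dividing $C$ by its $t$-torsion does not change $\ol D$ or $D_q$. So we may assume that $t$ and $p$ are nonzerodivisors on $C$.

Choose $b$ such that $t^b$ kills the $t$-torsion of $\ol C$. We claim that $t^b$ also kills the $t$-torsion of $C_q$. Suppose that $t^{b+1}u=(p-t^q)v$ in $C$. Then $t^{b+1}(u+t^{q-b-1}v)=pv$, so $t^b(u+t^{q-b-1}v)=pv'$ for some $v'$. It follows that $v=tv'$ and $t^bu=(p-t^q)v'$, which proves the claim. Consequently, for $m\leq q-b$, the kernels of $C\to\ol D/t^m\ol D$ and $C\to D_q/t^mD_q$ both equal $((p,t^{m+b}):t^b)$. Thus, as quotients of $C$,
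\begin{equation}
\label{eq:D}
D_q/t^{q-b}D_q=\ol D/t^{q-b}\ol D.
\end{equation}

\textsc{Step 2}. Let $N$ be the integral closure of $\ol D$ in the regular ring $\ol D[1/t]$. It is finite over $\ol D$ and is a product of complete normal local domains, one of which is $S$. Choose $a$ with $t^aN\subset\ol D$, and let $\fc\subset C$ be the preimage of $t^aN$. Then $t^a\in\fc$ and $\fc^2\ol D=t^a\fc\ol D$. Both $\fc^2$ and $t^a\fc$ contain $t^{2a}$, so \eqref{eq:D} gives $\fc^2D_q=t^a\fc D_q$. Hence
\[
N_q\coloneqq t^{-a}\fc D_q\subset D_q[1/t]
\]
is a ring, finite over $D_q$.

Let $m\leq q-b-2a$. By \eqref{eq:D} we have $\fc D_q/t^m\fc D_q=\fc\ol D/t^m\fc\ol D$. Dividing by $t^a$ gives a $C$-linear bijection
\begin{equation}
\label{eq:N}
N_q/t^mN_q\cong N/t^mN,\qquad u/t^a\leftrightarrow u/t^a\quad(u\in\fc).
\end{equation}
It is a ring isomorphism. Indeed, if $u,v,w\in\fc$ satisfy $uv=t^aw$ in $\ol D$, then in $N_q$ we have $(u/t^a)(v/t^a)-w/t^a\in t^{q-b-2a}D_q$.

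By \eqref{eq:N} with $m=1$, the ring $N_q/tN_q$ has no embedded primes. By \eqref{eq:N} with $m=2$, the localization of $N_q$ at a minimal prime of $tN_q$ has a principal maximal ideal. Since $N_q[1/t]$ is regular, $N_q$ is normal by Serre's criterion. Thus $N_q$ is the integral closure of $C$ in $C_q[1/t]$.

\textsc{Step 3}. Put $\beta\coloneqq b+2a+\kappa$. For $u\in\fc$ we have
\[
\psi_q(u/t^a)\in(u/t^a)^p+t^{pq-\kappa-pa}D_{pq}.
\]
Hence $\psi_q$ maps $N_q$ to $N_{pq}$. For $m\leq q-\beta$, the induced map $N_q/t^mN_q\to N_{pq}/t^{pm}N_{pq}$ is identified by \eqref{eq:N} with the Frobenius map $N/t^mN\to N/t^{pm}N$.

The idempotents of $N_q$ and $N$ correspond under \eqref{eq:N}. The maps $\psi_q$ respect this correspondence, because Frobenius fixes idempotents. Let $R_i$ be the factor of $N_{qp^i}$ corresponding to $S$, put $m\coloneqq q-\beta$, and let $I_0\coloneqq t^mR_0$. Then $\dim R_i=\dim S$, and
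\[
R_i/I_0R_i=R_i/t^{mp^i}R_i\cong S/t^{mp^i}S
\]
with Frobenius as the transition maps. These maps are injective because $S$ is normal. The maps $F_i$ are the natural projections, so \textbf{(f)} holds with $I_1=t^mR_1$, and the small tilt is $S$. Finally, $p=t^q\in I_0$, and each $R_i$ is a local domain in which $t$ is a nonzero nonunit. This gives \textbf{(a)}, \textbf{(e)} and \textbf{(g)}.
\end{proof}

\section{Existence of perfectoid towers}
\label{s:exist}

In this section, we prove Theorem \ref{thm:A}. We say that a normal $\Q$-scheme has \emph{quotient singularities} if it has an \'etale covering by schemes $U/G$, where $U$ is regular, connected and affine, and $G$ is a finite group acting freely in codimension one.

\begin{theorem}
\label{thm:exist}
Suppose that $\Spec R^\nor[1/p]$ has quotient singularities. Then there are a complete Noetherian normal local domain $S$ of characteristic $p$ and dimension $d$, and an integer $\beta$, with the following property. For every $q\gg0$, there are a module-finite extension $R\subset R_0$, an element $t\in R_0$ with $t^q=p$, and a perfectoid tower $\bm R$ arising from $(R_0,t^{q-\beta})$ with small tilt $S$. Each $R_i$ is a complete Noetherian normal local domain, and $R_i[1/p]$ is regular.
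\end{theorem}

\subsection{Finite covers of the generic fiber}

We need a module of differentials for schemes $Y$ of finite type over $A[1/p]$. If $Y=\Spec A[1/p][y_1,\ldots,y_N]/\fa$, let $\Omega_Y$ be the quotient of the free $\cO_Y$-module on the $dx_j$ and $dy_l$ by the differentials of the elements of $\fa$. This does not depend on the presentation, and it globalizes. The scheme $Y$ is Jacobson, and the residue field $k(w)$ of a closed point $w$ is finite over the field $W[1/p]$ of characteristic zero. Hence $\Omega_Y\otimes k(w)=\m_w/\m_w^2$. It follows that if $Y$ is regular and connected, then $\Omega_Y$ is locally free of rank $\dim Y$, and the conormal sequence of a regular closed subscheme of $Y$ is locally split exact.

The following two lemmas are variants of results of Gabber--Liu--Lorenzini \cite{GLL15}.

\begin{lemma}
\label{lem:avoid}
Let $F$ be a field, $\Sigma\subset F$ an infinite subset, $Y$ a Noetherian $F$-scheme, and $T\subset\bbA^e_Y$ a closed subset. Suppose that for every $w\in Y$, the fiber $T_w$ has codimension greater than $\dim\cO_{Y,w}$ in $\bbA^e_{k(w)}$. Then the constant section defined by some $\lambda\in\Sigma^e$ does not meet $T$.
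\end{lemma}

\begin{proof}
The hypothesis gives $\dim T<e$. Only finitely many of the hyperplanes $\lambda_e=a$, with $a\in\Sigma$, contain an irreducible component of $T$. Intersecting with any other one lowers the dimension. After $e$ such steps, nothing is left of $T$.
\end{proof}

\begin{lemma}
\label{lem:Bertini0}
Let $X$ be a finite $A[1/p]$-scheme and $Y\to X$ a projective morphism all of whose fibers have dimension $r\geq0$. Suppose that the non-regular locus of $Y$ has dimension less than $r$. Then there is a chain $Y=Y_r\supset\cdots\supset Y_0$, with each member a Cartier divisor in the previous one, such that $Y_0$ is regular and $Y_0\to X$ is finite and surjective. If $Y$ is regular, then all the $Y_j$ can be taken regular.
\end{lemma}

\begin{proof}
We may assume $r\geq1$. Embed $Y$ in a projective space over $X$. Choose a finite set of $A[1/p]$-algebra generators of $\cO(X)$ that contains $1,x_1,\ldots,x_n$. Let $\sigma_1,\ldots,\sigma_e$ be the products of these generators with the monomials of degree $n+1$ in the homogeneous coordinates, and put $\sigma_\lambda\coloneqq\sum\lambda_j\sigma_j$. Consider three closed conditions on $\lambda$.
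\begin{itemize}
\item At $w\in X$: the form $\sigma_\lambda$ vanishes on an $r$-dimensional component of the geometric fiber of $Y$. This has codimension at least $n+2$, since a projective variety of positive dimension imposes at least $n+2$ conditions on forms of degree $n+1$.
\item At a point $w$ of the regular locus of $Y$: both $\sigma_\lambda$ and $d\sigma_\lambda$ vanish at $w$. The $1$-jets of the $\sigma_j$ span $k(w)\oplus(\Omega_Y\otimes k(w))$, so this has codimension greater than $\dim\cO_{Y,w}$.
\item At an associated point of $Y$, or a generic point of its non-regular locus: $\sigma_\lambda$ vanishes. This is a hyperplane over the residue field of the point.
\end{itemize}
Apply Lemma \ref{lem:avoid} to the disjoint union of $X$, the regular locus of $Y$, and the spectra of these finitely many residue fields. We obtain $\lambda\in\Z^e$ satisfying none of the conditions. Then $Y_{r-1}\coloneqq\{\sigma_\lambda=0\}$ is a Cartier divisor with fibers of dimension $r-1$. It is regular wherever $Y$ is, and its non-regular locus has dimension less than $r-1$. We conclude by induction.
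\end{proof}

The first half of the next proof adapts the construction of Kresch--Vistoli \cite{KV04}.

\begin{proposition}
\label{prop:cover}
Suppose that $X\coloneqq\Spec R^\nor[1/p]$ has quotient singularities. Then there is a module-finite extension of $R$ to a normal domain $R'$ such that $X'\coloneqq\Spec R'[1/p]$ is regular and $[\Omega_{X'}]$ lies in the subgroup of $K_0(X')$ generated by line bundles.
\end{proposition}

\begin{proof}
\textsc{Step 1}. We find a regular cover. Put $\mathcal F_X\coloneqq(\Omega_X\oplus\cO_X)^{\oplus(n+1)}$ and $\mathcal A\coloneqq\bigoplus_m(\Sym^m\mathcal F_X)^{**}$. On a chart $U/G$, the algebra $\mathcal A$ equals $(\Sym\mathcal F_U)^G$, because both are reflexive in each degree and they agree in codimension one. Hence $\mathcal A$ is finitely generated, and $Y\coloneqq\Proj\mathcal A$ is \'etale locally $\bbP(\mathcal F_U)/G$. Its fibers have dimension $r\coloneqq(n+1)^2-1$.

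Let $\gamma\neq1$ lie in the inertia group of a closed point $u\in U$. As we are in characteristic zero, $\gamma$ acts nontrivially on $\m_u/\m_u^2$. So every eigenspace of $\gamma$ on $\mathcal F_U\otimes k(u)$ has codimension at least $n+1$. The locus where $G$ does not act freely on $\bbP(\mathcal F_U)$ therefore has dimension at most $n+r-(n+1)<r$, and $Y$ is regular away from its image. Lemma \ref{lem:Bertini0} gives a regular scheme that is finite and surjective over $X$. Replacing $R$ by its normalization in a dominant component, we may assume that $X$ is regular.

\textsc{Step 2}. Now let $Y\to X$ be the bundle of complete flags of $\Omega_X$. Both the pullback of $\Omega_X$ and $\Omega_{Y/X}$ have filtrations whose graded pieces are line bundles. Take the chain of Lemma \ref{lem:Bertini0}. Passing from $Y_j$ to $Y_{j-1}$ changes the class of $\Omega$ by the class of a line bundle. So we can take for $X'$ a dominant component of $Y_0$, and for $R'$ the normalization of $R$ in it.
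\end{proof}

\subsection{Presentations as graded complete intersections}

\begin{notation}
\label{not:graded}
Let $y_1,\ldots,y_N$ be variables with degrees in $\Z^r$. The ring $A$, and the variable $t$ introduced below, have degree $0$.
\begin{itemize}
\item Let $z_1,\ldots,z_s$ be nonconstant monomials that generate the monoid of monomials in $y$ of degree $0$.
\item Let $e_1,\ldots,e_r$ be the standard basis of $\Z^r$. Let $\fj$ be the ideal generated by the products $\prod_{a=1}^r\mu_a\mu'_a$, where $\mu_a$ and $\mu'_a$ are monomials in $y$ of degrees $e_a$ and $-e_a$.
\item For a tuple $h=(h_1,\ldots,h_c)$, let $\partial h$ be the $c\times(n+N)$ matrix of derivatives with respect to the $x_j$ and the $y_l$.
\end{itemize}
If one of the products generating $\fj$ is invertible in a graded $\Z[y]$-algebra $E$, then $E$ has a unit in each degree $e_a$. In that case $E$ is a Laurent polynomial ring in $r$ variables over $[E]_0$. We will use this repeatedly.
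\end{notation}

\begin{proposition}
\label{prop:present}
Suppose that $R$ has the properties of $R'$ in Proposition \ref{prop:cover}. Then there are a $\Z^r$-graded polynomial ring $B=A[y_1,\ldots,y_N]$ and homogeneous elements $h_1,\ldots,h_c\in B$, with $c=N-r\geq1$, such that $\Lambda\coloneqq B[1/p]/(h)$ is a domain with the following properties.
\begin{enumerate}
\item $[\Lambda]_0=R[1/p]$ as $A$-algebras, and the image of each $z_\nu$ lies in $pR$.
\item $\fj\Lambda=\Lambda$.
\item $\partial h$ has a right inverse over $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $X\coloneqq\Spec R[1/p]$, and write $[\Omega_X]$ as an integral combination of line bundles $L_1,\ldots,L_r$. Define
\[
\Lambda\coloneqq\bigoplus_{m\in\Z^r}L_1^{m_1}\otimes\cdots\otimes L_r^{m_r}.
\]
This is a regular domain of dimension $n+r$. Choose homogeneous generators $y_l$ of $\Lambda$ over $A[1/p]$, and let $\mathfrak b$ be the kernel of $B[1/p]\to\Lambda$. Property (2) holds for any such choice. We have exact sequences of graded projective $\Lambda$-modules
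\[
0\to\mathfrak b/\mathfrak b^2\to\bigoplus_j\Lambda\,dx_j\oplus\bigoplus_l\Lambda\,dy_l\to\Omega_\Lambda\to0,
\qquad
0\to\Omega_X\otimes\Lambda\to\Omega_\Lambda\to\Lambda^{\oplus r}\to0.
\]
Since $L_a\otimes\Lambda\cong\Lambda(e_a)$, the class of $\mathfrak b/\mathfrak b^2$ in the Grothendieck group of graded projective modules is a difference of graded free modules. So $\mathfrak b/\mathfrak b^2$ becomes graded free after adding a graded free module. Adjoining a variable that maps to $0$ adds a free summand of any prescribed degree to $\mathfrak b/\mathfrak b^2$. We may therefore assume that $\mathfrak b/\mathfrak b^2$ has a basis consisting of homogeneous elements $h_j\in\mathfrak b$.

By Nakayama's lemma, $(1-\epsilon)\mathfrak b\subset(h)$ for some $\epsilon\in\mathfrak b$, and we may replace $\epsilon$ by its part of degree $0$. Adjoin one more variable $y$ of degree $0$ and the equation $(1-\epsilon)y-1$. The equations now generate $\mathfrak b$, and their number is the rank $N-r$ of $\mathfrak b/\mathfrak b^2$. They are thus a basis of $\mathfrak b/\mathfrak b^2$, and the first exact sequence gives (3). Finally, multiply the chosen generators of $\Lambda$ by a large power of $p$ to obtain (1), and clear denominators in the $h_j$.
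\end{proof}

\subsection{Approximation lemmas}

We keep the notation of Proposition \ref{prop:present}. Put
\[
P\coloneqq W\llbracket t,x_1,\ldots,x_n\rrbracket[y_1,\ldots,y_N]\supset B,\qquad \ol P\coloneqq P/pP.
\]
Let $\phi$ be the Frobenius lift on $P$ that raises $t$, the $x_j$ and the $y_l$ to their $p$-th powers. It multiplies degrees by $p$.

\begin{lemma}
\label{lem:Newton}
Let $E$ be a $\Z^r$-graded ring such that $[E]_0$ is complete Noetherian local and each $[E]_m$ is a finite $[E]_0$-module. Let $\pi$ lie in the maximal ideal of $[E]_0$. Let $\alpha\colon P\to E$ be a ring map that multiplies degrees by a fixed integer and is local on $W\llbracket t,x\rrbracket$. Let $f_1,\ldots,f_c\in P$ be homogeneous. Suppose that, for integers $\ell>2\kappa\geq0$ and a matrix $M$ over $E$,
\[
\alpha(f_j)\in\pi^\ell E\quad\text{for all }j,\qquad \alpha(\partial f)M\equiv\pi^\kappa\cdot\mathrm{id}\pmod{\pi^{\kappa+1}}.
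\]
Then there is a map $\alpha'\colon P\to E$ of the same kind that kills all $f_j$, agrees with $\alpha$ on $W\llbracket t\rrbracket$, and is congruent to $\alpha$ modulo $\pi^{\ell-\kappa}$.
\end{lemma}

\begin{proof}
Write $\xi=(x,y)$, and let $e$ be the factor by which $\alpha$ multiplies degrees. We may assume that the $(l,j)$ entry of $M$ is homogeneous of degree $e(\deg\xi_l-\deg f_j)$. Write $\alpha(f)=\pi^\ell u$ with $u_j$ homogeneous of degree $e\deg f_j$. Define $\alpha_1$ to agree with $\alpha$ on $W\llbracket t\rrbracket$ and to satisfy $\alpha_1(\xi)=\alpha(\xi)-\pi^{\ell-\kappa}Mu$. Since $2(\ell-\kappa)>\ell$, Taylor's formula gives $\alpha_1(f_j)\in\pi^{\ell+1}E$. Since $\ell-\kappa>\kappa$, the hypothesis on $M$ also holds for $\alpha_1$. Iterate and pass to the limit, using that each $[E]_m$ is $\pi$-adically complete.
\end{proof}

Let $\ol P_\perf$ be the perfection of $\ol P$. The ring $W(\ol P_\perf)$ is the $p$-adic completion of $\varinjlim_\phi P$, and in it $t$ and the $y_l$ are Teichm\"uller elements. For a perfect $\ol P$-algebra $O$, define the $P$-algebra
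\[
O^\sharp\coloneqq W(O)/(p-[t]).
\]
Then $O^\sharp/pO^\sharp=O/tO$. If $O$ is $t$-torsion free, then $O^\sharp$ is $p$-torsion free: an equation $pu=(p-[t])v$ forces $v\in pW(O)$.

The next lemma is a graded, ideal-theoretic form of Scholze's approximation lemma \cite[Lemma 6.5]{Sch12}. The recursion in its proof is that of Kedlaya--Liu \cite[\S3.3]{KL15}.

\begin{lemma}
\label{lem:approx}
Let $h\in P$ be homogeneous and let $\ell\geq1$. There are a power $q_0$ of $p$, which can be taken arbitrarily large, and a homogeneous $g\in\ol P$ with the following properties. Let $f\in P$ be any element whose image $\ol f\in\ol P$ is congruent to $g$ modulo $t^{\ell q_0}$.
\begin{enumerate}
\item Let $O$ be a perfect $\ol P$-algebra and $0\leq a\leq\ell$. If $\ol f\in t^{aq_0}O$, then $h\in p^aO^\sharp$. The converse holds if $O$ is $t$-torsion free.
\item $\phi^i(h)\in(p^\ell,\,p-t^{p^i},\,f)P$ for all $i\gg0$.
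\end{enumerate}
\end{lemma}

\begin{proof}
Define $u_j,v_j\in W(\ol P_\perf)$ and $g_j\in\ol P_\perf$ by
\[
u_0=h,\qquad u_j=[g_j]+pv_j,\qquad u_{j+1}=[g_j]+[t]v_j.
\]
All $u_j$ are congruent to $h$ modulo $p-[t]$. The Witt vectors $\sum p^i[a_i]$ with all $a_i$ homogeneous of degree $\deg h$ form a group, by the homogeneity of the Witt addition polynomials. This group contains $h$, so all $g_j$ are homogeneous. Choose $q_0$ such that $g\coloneqq g_\ell^{q_0}$ lies in $\ol P$.

(1) The condition $\ol f\in t^{aq_0}O$ is equivalent to $g_\ell\in t^aO$. We compute in $W(O)$. Suppose that $u_j\in[t]^jW(O)$ for some $j\leq\ell$. Then $u_{j'}$ and $v_{j'}$ lie in $[t]^jW(O)$ for all $j'\geq j$, and so $g_\ell\equiv g_j\pmod{t^{j+1}}$. Under this assumption we therefore have
\begin{equation}
\label{eq:step}
g_\ell\in t^{j+1}O\iff g_j\in t^{j+1}O\iff u_{j+1}\in[t]^{j+1}W(O).
\end{equation}
If $g_\ell\in t^aO$, then induction on $j$ gives $u_a\in[t]^aW(O)$, whence $h\in p^aO^\sharp$.

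Conversely, assume that $O$ is $t$-torsion free and $h\in p^aO^\sharp$. Suppose that $u_j=[t]^ju'$ with $j<a$. Since $O^\sharp$ is $p$-torsion free, $u'$ maps into $pO^\sharp$. Hence $g_j\in t^{j+1}O$. Induction using \eqref{eq:step} now gives $g_\ell\in t^aO$.

(2) Apply (1) to $O=\ol P_\perf/(\ol f^{1/p^\infty})$. We find $j$ such that
\[
h\in\bigl(p-[t],\,[\ol f^{1/p^j}]\bigr)\quad\text{in}\quad W(\ol P_\perf)/p^\ell=\bigcup_i\phi^{-i}(P/p^\ell P).
\]
For $i\geq j+\ell$ we have $[\ol f^{1/p^j}]\equiv\phi^{-i}(f)^{p^{i-j}}\pmod{p^\ell}$. Take $i$ so large that the two coefficients also lie in $\phi^{-i}(P/p^\ell P)$, and apply $\phi^i$.
\end{proof}

We use the freedom in the choice of $f$ to achieve smoothness.

\begin{lemma}
\label{lem:Bertinip}
Let $g_1,\ldots,g_c\in\ol P$ be homogeneous and let $b\geq0$. Then there are homogeneous $\ol f_j\equiv g_j\pmod{t^b}$ such that $\partial\ol f$ has rank $c$ at every point of $V(\ol f)\setminus V(t\fj)$.
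\end{lemma}

\begin{proof}
Let $U\subset\Spec\ol P$ and $U_0\subset\Spec[\ol P]_0$ be the complements of $V(t\fj)$. They are nonempty by Proposition \ref{prop:present} (2). Locally $U$ is given by a Laurent polynomial ring in $r$ variables over $U_0$. Hence $\dim U_0\leq n+N-r=n+c$, and at each $w\in U$ the vectors $\partial x_a$ and $\partial z_\nu$ span a subspace $V_w\subset k(w)^{n+N}$ of dimension $n+c$.

For each $j$, choose finitely many monomials $\mu$ generating $[\ol P]_{\deg g_j}$ over $[\ol P]_0$. Let $\Sigma_j$ consist of all $\mu$, $\mu x_a$ and $\mu z_\nu$. Put
\[
\ol f_j\coloneqq g_j+t^b\sum_{\sigma\in\Sigma_j}\lambda_{j\sigma}\sigma.
\]
Let $w\in U$, and choose a projection $\mathrm{pr}\colon k(w)^{n+N}\to V_w$. For each $j$, one of the monomials $\mu$ is nonzero at $w$. By the Leibniz rule, the affine-linear map
\[
\lambda\longmapsto\bigl(\ol f_j(w),\ \mathrm{pr}(\partial\ol f_j(w))\bigr)_j\in(k(w)\oplus V_w)^c
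\]
is then surjective. The $c\times(n+c)$ matrices of rank less than $c$ have codimension $n+1$. So the set of $\lambda$ with $\ol f(w)=0$ and $\rk\partial\ol f(w)<c$ has codimension at least $c+n+1$.

The locus of all such pairs $(w,\lambda)$ is defined by a homogeneous ideal. It is therefore the preimage of a closed subset of an affine space over $U_0$. Apply Lemma \ref{lem:avoid} over $U_0$, with $F=k((t))$ and $\Sigma=k\llbracket t\rrbracket$.
\end{proof}

\subsection{Construction of the tower}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Proposition \ref{prop:cover}, we may assume that we are in the situation of Proposition \ref{prop:present}. Let $\fa$ be the kernel of $B\to\Lambda$. It is a prime of height $c$ that does not contain $p$. Choose $\kappa\geq0$ and a matrix $M$ over $B$ such that
\begin{equation}
\label{eq:kappa}
p^\kappa\fa\subset(h),\qquad p^\kappa\in\fj+(h),\qquad(\partial h)M\equiv p^\kappa\cdot\mathrm{id}\pmod{(h)}.
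\end{equation}
Put $\ell\coloneqq2\kappa+1$. Apply Lemma \ref{lem:approx} to each $h_j$, with $\ell+1$ in place of $\ell$ and with a common $q_0$. Then apply Lemma \ref{lem:Bertinip} with $b=(\ell+1)q_0$, and lift the resulting $\ol f_j$ to homogeneous elements $f_j\in P$.

Let $[\wh P]_0$ be the completion of $[P]_0$ at the maximal ideal $\n\coloneqq(p,t,x,z)$, and put
\[
\wh P\coloneqq P\otimes_{[P]_0}[\wh P]_0,\qquad E\coloneqq\wh P/(f_1,\ldots,f_c),\qquad C\coloneqq[E]_0.
\]
Write $\ol E\coloneqq E/pE$ and $E_q\coloneqq E/(p-t^q)$. In Steps 1--4 we verify the hypotheses of Proposition \ref{prop:special} for $C$.

\textsc{Step 1}. \emph{The ideal $\fj$ generates the unit ideal of $\ol E[1/t]$.}
Otherwise, there is a homogeneous prime $\p$ of $\ol E$ containing $\fj$ but not $t$. Put $O\coloneqq(\ol E/\p)_\perf$. By Lemma \ref{lem:approx} (1), the $h_j$ map into $p^\ell O^\sharp$. The generators of $\fj$ are Teichm\"uller elements, so they map to $0$. Thus $p^\kappa\in p^\ell O^\sharp$ by \eqref{eq:kappa}. As $O^\sharp$ is $p$-torsion free, we get $O/tO=O^\sharp/pO^\sharp=0$. Then $t$ is a unit of $[\ol E/\p]_0$. This is impossible, because that ring is a nonzero quotient of the local ring $C$.

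\textsc{Step 2}. \emph{The ring $\ol C[1/t]$ is nonzero.}
Put $s_j\coloneqq\ol f_j/t^{\ell q_0}$, and consider the graded domain $D\coloneqq\ol P[s_1,\ldots,s_c]\subset\ol P[1/t]$. Lemma \ref{lem:approx} (1) for $O=D_\perf$ and \eqref{eq:kappa} show that $\fa$ maps into $pO^\sharp$. Hence the image $\ol\fa\subset\ol P$ of $\fa$ satisfies
\begin{equation}
\label{eq:rad}
\ol\fa\subset\sqrt{tD}.
\end{equation}

We claim that $(t,s_1,\ldots,s_c)\neq D$. In the graded domain $B/\fa$, the element $p$ is a nonzero nonunit, because the part of degree $0$ lies in $R$. So $B/\fa$ maps to the valuation ring $V$ of a complete algebraically closed nonarchimedean extension of $\Q_p$. Extend this map to $P$ by $t\mapsto p$, then to the integral extension $\varinjlim_\phi P$, and then to its completion $W(\ol P_\perf)$. By the adjunction between Witt vectors and tilting, the result is induced by a map $\ol P_\perf\to V^\flat$. The element $p-[t]$ generates the kernel of $W(V^\flat)\to V$, so $(V^\flat)^\sharp=V$. Since the $h_j$ vanish in $V$, the converse in Lemma \ref{lem:approx} (1) gives $\ol f_j\in t^{(\ell+1)q_0}V^\flat$. We obtain a map $D\to V^\flat$ that sends $t$ and all $s_j$ into the maximal ideal. This proves the claim.

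Choose a minimal prime $\mathfrak Q$ of $(s_1,\ldots,s_c)$ with $\mathfrak Q+tD\neq D$, and put $\q\coloneqq\mathfrak Q\cap\ol P$. These primes are homogeneous, and $D/\mathfrak Q=\ol P/\q$. By the dimension formula, $\height\q=\height\mathfrak Q\leq c$. On the other hand, the ideal $(t,\ol\fa)$ of $\ol P$ has height at least $c+1$, since $\ol P/t\ol P=B/pB$ and $(p,\fa)$ has height at least $c+1$ in $B$. It follows from \eqref{eq:rad} that $t\notin\q$. Thus $t$ is a nonzero nonunit of the domain $[\ol P/\q]_0$.

Since $z_\nu$ maps into $pR$ and $R$ is integral over $A$, a power of $z_\nu$ lies in $\ol\fa$. By \eqref{eq:rad}, a maximal ideal of $[\ol P/\q]_0$ containing $t$ contains all $z_\nu$, and so it is the image of $\n$. The completion of $[\ol P/\q]_0$ at this ideal is a nonzero $t$-torsion free quotient of $\ol C$.

\textsc{Step 3}. \emph{Conditions \textup{(i)} and \textup{(ii)} hold.}
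By Step 1 and the choice of $\ol f$, there are $\kappa'\geq0$ and a matrix $M'$ over $E$ with
\begin{equation}
\label{eq:kappa2}
t^{\kappa'}\in\fj E+pE,\qquad(\partial f)M'\equiv t^{\kappa'}\cdot\mathrm{id}\pmod{pE}.
\end{equation}
We take these relations to be homogeneous. For $q>\kappa'$, in $E_q$ they become $t^{\kappa'}(1+tu)\in\fj E_q$ and $(\partial f)M'=t^{\kappa'}(\mathrm{id}+tM'')$. Here $1+tu$ and $\det(\mathrm{id}+tM'')$ lie in $1+tC_q$, so they are units. Thus, over both $\ol E[1/t]$ and $E_q[1/t]$, the ideal $\fj$ is the unit ideal and $\partial f$ has a right inverse.

The map $P\to\wh P$ is regular, because $[P]_0$ is excellent. So $\wh P/p\wh P$ and $\wh P/(p-t^q)$ are regular rings, and the derivations $\partial/\partial x_j$ and $\partial/\partial y_l$ extend to them. At each prime of these rings that contains the $f_j$ but not $t$, the rank condition shows that $f_1,\ldots,f_c$ is part of a regular system of parameters. Hence $\ol E[1/t]$ and $E_q[1/t]$ are regular. They are locally Laurent polynomial rings over $\ol C[1/t]$ and $C_q[1/t]$, which are therefore regular as well. Moreover, $p,f_1,\ldots,f_c$ is a regular sequence at each prime of $\wh P[1/t]$ containing it. Permuting it, we see that $p$ is a nonzerodivisor on $E[1/t]$, and hence on $C[1/t]$.

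\textsc{Step 4}. \emph{Condition \textup{(iii)} holds.}
Let $q>2\kappa'$, and let $\alpha\colon P\to E_{pq}$ be induced by $\phi$. Modulo $p=t^{pq}$ it is the $p$-th power map. So $\alpha(f_j)\in t^{pq}E_{pq}$. By \eqref{eq:kappa2}, the product of $\alpha(\partial f)$ with the entrywise $p$-th power of $M'$ is congruent to $t^{p\kappa'}\cdot\mathrm{id}$ modulo $t^{pq}$. Lemma \ref{lem:Newton} with $\pi=t$ gives a map $\alpha'\equiv\alpha\pmod{t^{pq-p\kappa'}}$ that kills the $f_j$ and sends $t$ to $t^p$. It also kills $p-t^q$. Restricting to degree $0$ and completing, we obtain $\psi_q\colon C_q\to C_{pq}$ as in (iii), with the constant $p\kappa'$.

\textsc{Step 5}. Proposition \ref{prop:special} now provides $S$, $\beta$, and a tower $\bm R$ for each $q\gg0$. We note that
\begin{equation}
\label{eq:dim}
\dim R_0=\dim S\geq d.
\end{equation}
Indeed, $[\wh P/p\wh P]_0$ is complete and equidimensional of dimension $n+1+N-r=d+c$. By Step 1, at the generic point of the component defining $S$, the ideal of $\ol C$ in this ring is generated by $c$ elements.

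It remains to map $R$ to $R_0$. Write $q=p^i$, and let $\alpha\colon P\to E_q$ be induced by $\phi^i$. For $i\gg0$, Lemma \ref{lem:approx} (2) gives $\alpha(h_j)\in p^\ell E_q$. By \eqref{eq:kappa} and Lemma \ref{lem:Newton} with $\pi=p$, there is a map $\alpha'\equiv\alpha\pmod p$ that kills the $h_j$. In degree $0$ it induces
\[
R[1/p]=[\Lambda]_0\longrightarrow C_q[1/p]\longrightarrow R_0[1/p].
\]
This map sends $A$ into $R_0$. It therefore sends $R$ into the normal domain $R_0$.

The map $R\to R_0$ is local. The ideal $\m_RR_0$ contains $p=t^q$, and it contains the $x_j^q$ and $z_\nu^q$, because these are congruent to $\alpha'(x_j)$ and $\alpha'(z_\nu)$ modulo $p$. As $R_0$ is finite over $C$, the ring $R_0/\m_RR_0$ is finite over $k$. Since $R$ is complete, $R_0$ is a finite $R$-module. By \eqref{eq:dim}, the map $R\to R_0$ is injective and $\dim S=d$.
\end{proof}

\section{Singularities of rings admitting perfectoid towers}
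\label{s:lc}

In this section, we prove Theorem \ref{thm:B} in a form that needs no $\Q$-Gorenstein hypothesis, and then deduce Theorem \ref{thm:C}.

\subsection{Log discrepancies and differents}

Let $L$ be a finite extension of $\Frac A$. A \emph{prime divisor} of $L$ is a discrete valuation $w$ whose valuation ring $O_w$ contains $A$ and is essentially of finite type over $A$. Put
\[
j(w)\coloneqq w(\Fitt_0\Omega_{O_w/A}).
\]
Prime divisors of $\Frac R$ are normalized to have value group $\Z$. Their extensions to larger fields are not renormalized.

Thus $j(w)$ is the order along $w$ of the canonical form $dx_1\wedge\cdots\wedge dx_n$. For a pluricanonical form $\eta=h\,(dx_1\wedge\cdots\wedge dx_n)^{\otimes m}$, with $m\geq1$ and $0\neq h\in\Frac R$, put
\[
a_\eta(w)\coloneqq\frac{w(h)}m+j(w)+1.
\]
We call $\eta$ \emph{regular} if $a_\eta(w)\geq1$ whenever $O_w$ is the localization of $R^\nor$ at a prime of height one. The regular forms are the nonzero sections of $\cO(mK_{R^\nor})$. If this sheaf is invertible at the center of $w$ and is generated there by $\eta$, then $a_\eta(w)$ is the log discrepancy of $w$; see \cite[\S2.1]{Kol13}. So Theorem \ref{thm:B} follows from the next statement.

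\begin{theorem}
\label{thm:lc}
Let $R\subset R_0$ be a module-finite extension of local rings, and let $\bm R$ be a perfectoid tower arising from $(R_0,I_0)$. Let $\eta$ be a regular pluricanonical form and $v$ a prime divisor of $\Frac R$. Then $a_\eta(v)\geq0$ in each of the following cases.
\begin{enumerate}
\item $v(p)=0$.
\item $R=R_0$ is normal and $I_0=(p)$.
\end{enumerate}
\end{theorem}

We use three facts about differents; see \cite[\S10]{Kun86} for the first two. Let $w'$ extend a prime divisor $w$ to a finite extension, and let $\fD_{w'/w}$ be the Dedekind different of $O_{w'}$ over $O_w$.
\begin{itemize}[leftmargin=3em]
\item[(D1)] $\fD_{w'/w}=\Fitt_0\Omega_{O_{w'}/O_w}$, and differents are multiplicative in towers. In particular, $j(w')\leq j(w)+w'(\fD_{w'/w})$, with equality if $w$ lies over a prime of height one of $A$.
\item[(D2)] If a domain $T$ is a finite extension of $A$, then $\Fitt_0\Omega_{T/A}$ lies in the Dedekind different of $T^\nor$ over $A$. Indeed, it lies in the Noether different of $T$, which multiplies the trace dual of $T$ into $T$, and this trace dual contains that of $T^\nor$.
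\item[(D3)] If $w$ has value group $\Z$ and $e$ is the degree of the extension of completions, then $w'(\fD_{w'/w})<w(e)+1$. Indeed, if $\pi$ is a uniformizer of $O_w$, then the trace of $(e\pi)^{-1}$ is $\pi^{-1}$, which is not integral.
\end{itemize}

A prime divisor is \emph{central} if it is positive on $\m_A$. Let $\ord$ be the $\m_A$-adic order on $A$. By Rees's form of Izumi's theorem \cite{Ree89}, for each central $w$ there is a real number $\iota\geq1$ such that $w\leq\iota\cdot\ord$ on $A$. We call $\iota$ an \emph{Izumi constant} for $w$.

\begin{lemma}
\label{lem:monomial}
Let $v$ be a prime divisor of $\Frac R$ that is not central. Then there are a constant $\iota$ and central prime divisors $w_e$, for $e\geq1$, such that $e\iota$ is an Izumi constant for $w_e$ and, as $e\to\infty$,
\[
a_\eta(w_e)=e\,a_\eta(v)+O(1),\qquad w_e(p)=e\,v(p)+O(1).
\]
\end{lemma}

\begin{proof}
Choose a normal proper birational model of $\Spec R$ on which $v$ corresponds to a divisor $Z$ and $\m_A$ generates an invertible ideal. By properness $Z$ meets $V(\m_A)$, and it is not contained in it. Localize at a generic point of the intersection, which has codimension two, and apply embedded resolution for excellent surfaces \cite{Lip78}. We obtain a two-dimensional regular local ring $\cO\subset\Frac R$ that dominates $R$ and is essentially of finite type over it, with regular parameters $s,\pi$ such that $O_v=\cO_{(s)}$.

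Let $w_e$ be the monomial valuation with $w_e(s)=e$ and $w_e(\pi)=1$. Its ring is a localization of $\cO[u]/(\pi^eu-s)$. We have $w_e\leq ew_1$ on $\cO$, so an Izumi constant $\iota$ for $w_1$ has the required property. For each nonzero $g\in\Frac R$, the difference $w_e(g)-e\,v(g)$ is constant for $e\gg0$. Finally, since $\cO$ is regular, $\Fitt_0\Omega_{\cO/A}$ is generated by a Jacobian determinant $J$. We have $j(v)=v(J)$, and the above presentation gives $j(w_e)=w_e(J)+e$. The assertions follow.
\end{proof}

\subsection{A Jacobian estimate along the tower}

Let $\bm R$ be as in Theorem \ref{thm:lc}. By Hayashi's theorem \cite[Proposition 3.2]{Hay26a}, the quotients of the $R_i$ by their $I_0$-torsion again form a perfectoid tower. The ring $R$ still injects into its first term, since $p\in I_0$. Completing $I_0$-adically preserves the axioms as well. We may thus assume that every $R_i$ is $I_0$-torsion free and $I_0$-adically complete. Then the transition maps are injective \cite[Proposition 3.8]{Hay26a}.

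By Theorem \ref{thm:INS}, the small tilt $S$ is a reduced complete Noetherian local ring. We have $\dim S\leq\dim R_0/I_0+1\leq d$, and the residue field $k_0$ of $S$ is perfect. By the same theorem, each $(R_i,\m_i)$ is a complete Noetherian local ring, finite over $R_0$. In particular, $\dim R_i=d$.

The axioms give $\m_iR_{i+1}\subset\m_{i+1}^p+I_1^pR_{i+1}=\m_{i+1}^p$, and $u^p\in\m_iR_{i+1}$ for $u\in\m_{i+1}$. Fix $b$ with $\m_0^b\subset\m_AR_0$. For $q=p^i$ we obtain
\begin{equation}
\label{eq:powers}
I_0R_i\subset\m_0R_i\subset\m_i^q,\qquad u^{bq}\in\m_AR_i\quad(u\in\m_i).
\end{equation}
The number of generators of $\m_i$ is at most that of $\m_S$ for $i\geq1$. Hence \eqref{eq:powers} shows that
\begin{equation}
\label{eq:rank}
\rk_AR_i=e(\m_A;R_i)\geq q^d,\qquad\log_p\rk_AR_i=O(i)\quad(i\to\infty).
\end{equation}

If $T$ is a regular finite extension of $A$, then $w'(\Fitt_0\Omega_{T/A})\leq j(w')$ for every prime divisor $w'$ of $\Frac T$. The next proposition says that $R_i$ satisfies this inequality along a suitable $w'$, up to an error of order $p^{-i}$.

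\begin{proposition}
\label{prop:Jac}
There is a constant $K$, depending only on $A$, $R$ and $\bm R$, with the following property. Let $w$ be a central prime divisor of $\Frac R$ with Izumi constant $\iota$, and let $q=p^i>K\iota$. Then there are a quotient domain $T$ of $R_i$ into which $R$ injects, an extension $w'$ of $w$ to $\Frac T$, and a nonzero $\Delta\in\Fitt_0\Omega_{T/A}$ such that
\[
w'(\Delta)\leq j(w')+K\iota/q.
\]
\end{proposition}

\begin{proof}
\textsc{Step 1}. \emph{Presentations.}
Write $S=Q/(p,G_1,\ldots,G_e)$, where $Q=W(k_0)\llbracket X_1,\ldots,X_N\rrbracket$ and $N>d$. Since $S$ is reduced and $k_0$ is perfect, the Jacobian criterion \cite[\S30]{Mat86} shows that $(\partial G_j/\partial X_l)$ has rank at least $N-d$ at every minimal prime of $S$. So the ideal of $(N-d)$-minors contains an element $\theta\in Q$ that is a nonzerodivisor on $S$. Choose $u_1,\ldots,u_{d-1}\in\m_Q$ such that $S/(\theta,u)$ has finite length $\lambda$. These data do not depend on $i$ or $w$.

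Let $q>\max(1,\lambda)$. Lift $Q\to S/f^qS\cong R_i/I_0R_i$ to a map $Q\to R_i$. By \eqref{eq:powers}, the $X_l$ generate $\m_i$, so this map is surjective. The elements $p$ and $G_j$ map into $I_0R_i\subset\m_i^q$. Hence the kernel contains elements
\begin{equation}
\label{eq:FG}
F\equiv p,\qquad G'_j\equiv G_j\pmod{(X_1,\ldots,X_N)^q}.
\end{equation}
Also $\m_i^\lambda\subset(\theta,u)R_i+\m_i^q$. By Nakayama's lemma, $(\theta,u)R_i$ contains $\m_i^\lambda$, and hence $I_0R_i$. So $R_i/(\theta,u)$ has length $\lambda$.

\textsc{Step 2}. \emph{Choice of $w'$.}
By Step 1, $\dim R_i/\theta R_i\leq d-1$. Since $u_j^{bq}\in\m_AR_i$, the multiplicity of this $A$-module in dimension $d-1$ satisfies
\[
e_{d-1}(\m_A;R_i/\theta R_i)\leq[k_0:k]\,(bq)^{d-1}\lambda.
\]
Let $\nu\in R^\nor$ be the determinant of multiplication by $\theta$ on $R_i\otimes_R\Frac R$, and let $\nu_A\in A$ be its norm. Both are nonzero. For each prime $\p$ of height one of $A$, the order of $\nu_A$ at $\p$ is at most the length of $(R_i/\theta R_i)_\p$. The associativity formula for multiplicities therefore gives $\ord\nu_A\leq e_{d-1}(\m_A;R_i/\theta R_i)$. As $\nu$ divides $\nu_A$ in $R^\nor$, we get $w(\nu)\leq\iota\,[k_0:k](bq)^{d-1}\lambda$.

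Now $w(\nu)$ is a sum of $\rk_RR_i$ terms $w'(\theta)$, where the $w'$ are extensions of $w$ to residue fields of $R_i\otimes_R\Frac R$. By \eqref{eq:rank}, one of them satisfies
\[
w'(\theta)\leq K_1\iota/q,
\]
with $K_1$ independent of $i$ and $w$. Let $T$ be the image of $R_i$ in the corresponding field, and put $O\coloneqq O_{w'}$. By \eqref{eq:powers} we have $w'(\m_i)\geq1/(bq)$, so $w'(\m_i^{q-1})\geq1/(2b)$. Take $K\geq\max(1,\lambda,2bK_1)$. Then
\begin{equation}
\label{eq:small}
w'(\theta)<w'(\m_i^{q-1}).
\end{equation}

\textsc{Step 3}. \emph{Comparison of Jacobians.}
Write $O$ as a quotient of a regular local ring $Q'=Q[Y_1,\ldots,Y_r]_\n$. Since $O$ is algebraic over $T$, the kernel has height $N+1-d+r$. Since $O$ is regular, the kernel is generated by part of a regular system of parameters.

The key point is that $F$ can be taken as one of these generators. Indeed, $p$ and the $X_l$ lie in $\n$ because $w$ is central, and $p\notin\n^2Q'$ because $Q'/pQ'$ is regular. So $F\notin\n^2Q'$ by \eqref{eq:FG}. Write the kernel as $(F,H_1,\ldots,H_{N-d+r})$.

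Lift $x_1,\ldots,x_n$ to $Q$. We regard differentials with respect to $(X,Y)$ as vectors in $O^{N+r}=O^N\oplus O^r$. Let $V\subset O^N$ be spanned by the $d$ vectors $dx_1,\ldots,dx_n,dF$, and let $M\subset O^{N+r}$ be spanned by the $dH_l$. Then
\[
\Omega_{O/A}=O^{N+r}/(V+M).
\]
This module has finite length, so the $N+r$ given vectors are linearly independent. In particular, $V\cap M=0$, and $M\cap O^N$ has rank at most $N-d$.

Write $G'_j\equiv\gamma_jF$ modulo $(H)$ in $Q'$. Then $v_j\coloneqq dG'_j-\gamma_j\,dF$ lies in $M\cap O^N$, and $v_j\equiv dG_j\pmod{\m_i^{q-1}O}$ by \eqref{eq:FG}. By the choice of $\theta$ and by \eqref{eq:small}, after renumbering, the vectors $v_1,\ldots,v_{N-d}$ have a maximal minor of value at most $w'(\theta)$. Let $M_0$ be their span. It has rank $N-d$, so $(M\cap O^N)/M_0$ lies in the torsion submodule of $O^N/M_0$. The Fitting ideal of that torsion submodule has value at most $w'(\theta)$.

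Put $\Delta\coloneqq\det(dx_1,\ldots,dx_n,dF,dG'_1,\ldots,dG'_{N-d})\in\Fitt_0\Omega_{T/A}$. It is nonzero and generates the Fitting ideal of $O^N/(V+M_0)$. The kernel of the natural map $O^N/(V+M_0)\to\Omega_{O/A}$ is a quotient of $(M\cap O^N)/M_0$. Comparing lengths, we obtain $w'(\Delta)\leq j(w')+w'(\theta)$.
\end{proof}

\subsection{Log canonicity}

For towers arising from $(R,p)$, the ramification along $p=0$ can be computed.

\begin{lemma}
\label{lem:vertical}
In case \textup{(2)} of Theorem \ref{thm:lc}, the ring $R_i\otimes_R\Frac R$ is a field of degree $p^{id}$ over $\Frac R$. For each minimal prime $\q$ of $pR$, the ring $O_i\coloneqq R_i\otimes_RR_\q$ is a discrete valuation ring whose different over $R_\q$ is divisible by $p^{id}$.
\end{lemma}

\begin{proof}
The ring $O_i$ is finite and free over $O_0=R_\q$. It is local, because $R/pR\to R_i/pR_i$ induces a bijection on spectra. Let $f_1$ generate $I_1$. Then $(f_1^p)=(p)$, and $F_i$ induces an isomorphism $O_{i+1}/f_1O_{i+1}\cong O_i/pO_i$.

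Suppose by induction that $O_i$ is a discrete valuation ring with uniformizer $\pi$, and that $(p)=(\pi^e)$. If $e=1$, the maximal ideal of $O_{i+1}$ is $(f_1)$. If $e\geq2$, choose $s\in O_{i+1}$ with $F_i(s)=\pi$. The maximal ideal of $O_{i+1}$ is $(s,f_1)$, and $s^e=f_1a$ for some $a$. Since $s^p\equiv\pi\pmod p$, we have $(s^p)=(\pi)$. Hence $(f_1^pa^p)=(p)=(f_1^p)$, so $a$ is a unit and the maximal ideal is $(s)$.

In both cases $O_{i+1}$ is a discrete valuation ring with ramification index $p$ over $O_i$. The residue fields satisfy $\kappa_i=\kappa_{i+1}^p$. They have $p$-rank $d-1$, because $\kappa_0$ is the fraction field of a complete local domain of dimension $d-1$ with perfect residue field. Thus $O_{i+1}$ has degree $p^d$ over $O_i$.

Finally, $O_{i+1}/pO_{i+1}\cong\kappa_{i+1}[Z]/(Z^{pe})$, and the image of $O_i$ in this ring consists of $p$-th powers. So $\Omega_{O_{i+1}/O_i}/p=\Omega_{(O_{i+1}/p)/\F_p}$ is free of rank $d$ over $O_{i+1}/pO_{i+1}$. By (D1), the different of $O_{i+1}$ over $O_i$ is divisible by $p^d$.
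\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
Put $\gamma_i\coloneqq0$ in case (1) and $\gamma_i\coloneqq id$ in case (2). Let $w$ be a central prime divisor with Izumi constant $\iota$. Let $p^i>K\iota$, and take $T$, $w'$ and $\Delta$ from Proposition \ref{prop:Jac}.

Let $u'$ be the valuation at a prime of height one of $T^\nor$, extending the valuation $u$ at a prime of height one of $R^\nor$. By (D2), (D1), the regularity of $\eta$, and Lemma \ref{lem:vertical} in case (2),
\[
u'(\Delta)\geq j(u')=j(u)+u'(\fD_{u'/u})\geq-\frac{u(h)}m+\gamma_i\,u(p).
\]
Thus $h\,(\Delta/p^{\gamma_i})^m\in T^\nor\subset O_{w'}$. Combined with Proposition \ref{prop:Jac}, this gives
\[
\frac{w(h)}m+j(w')\geq\gamma_i\,w(p)-\frac{K\iota}{p^i}.
\]
By (D1) and (D3), we have $j(w')\leq j(w)+1+w(p)\log_p\rk_RR_i$. Therefore
\begin{equation}
\label{eq:main}
a_\eta(w)\ \geq\ \bigl(\gamma_i-\log_p\rk_RR_i\bigr)\,w(p)-\frac{K\iota}{p^i}\qquad\text{whenever }p^i>K\iota.
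\end{equation}

(1) Since $v(p)=0$, the divisor $v$ is not central. Take the divisors $w_e$ of Lemma \ref{lem:monomial}; the values $w_e(p)$ are bounded. For $i\gg0$, we may apply \eqref{eq:main} to $w_e$ with $e=i^2$. Together with \eqref{eq:rank}, this yields $i^2a_\eta(v)\geq-O(i)$. Hence $a_\eta(v)\geq0$.

(2) By Lemma \ref{lem:vertical}, the first term on the right of \eqref{eq:main} vanishes. Letting $i\to\infty$, we get $a_\eta(w)\geq0$ for every central $w$. Lemma \ref{lem:monomial} then gives the same inequality for every prime divisor.
\end{proof}

\subsection{Consequences and examples}

\begin{corollary}
\label{cor:dim}
\leavevmode
\begin{enumerate}
\item If $d\leq2$, or if $R$ has an isolated singularity, then $R$ potentially admits a perfectoid tower.
\item If $d\geq3$ and $e\geq4$, then $R=W\llbracket X_1,\ldots,X_d\rrbracket/(X_1^e+X_2^e+X_3^e)$ does not potentially admit a perfectoid tower.
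\end{enumerate}
\end{corollary}

\begin{proof}
(1) In both cases $R^\nor[1/p]$ is regular, so Theorem \ref{thm:exist} applies.

(2) The ring $R$ is a domain, because its associated graded ring for the ideal $(X_1,\ldots,X_d)$ is one. Its generic fiber is a normal hypersurface. Blowing up $(X_1,X_2,X_3)$ there produces a divisor with log discrepancy $3-e<0$. Now apply Theorem \ref{thm:lc} (1).
\end{proof}

\begin{example}
The two rings of Proposition \ref{prop:Yam} behave differently. The first has a regular generic fiber, so it acquires a perfectoid tower after a finite extension. By Corollary \ref{cor:dim} (2), the second never does, for any choice of $I_0$.

The property is not determined by $R/p^aR$ for any $a$. Indeed, for every $a\geq1$ and $e\geq4$ prime to $p$, Theorem \ref{thm:exist} applies to $W\llbracket X_1,X_2,X_3\rrbracket/(X_1^e+X_2^e+X_3^e-p^a)$. Modulo $p^a$, this ring agrees with a ring of Corollary \ref{cor:dim} (2).
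\end{example}

\begin{example}
The finite extension in Theorem \ref{thm:exist} is needed already for normal rings of dimension two. Let $R=W\llbracket X,Y\rrbracket/(X^4+Y^5+p^4)$. The ring $R/pR$ is a domain and $R[1/p]$ is regular, so $R$ is normal. Since $p$ is a prime element, the only proper principal ideal containing $p$ is $(p)$. Blowing up the maximal ideal shows that a hypersurface of multiplicity four in a three-dimensional regular local ring is not log canonical. By Theorem \ref{thm:lc} (2), no perfectoid tower arises from $(R,I_0)$ for any $I_0$.
\end{example}

\begin{example}
In Theorem \ref{thm:B}, log canonical cannot be replaced by log terminal. Take the canonical lift of an ordinary elliptic curve together with the canonical lift of an ample line bundle, and let $R$ be the completed section ring. It has a Frobenius lift and a reduced special fiber, so a perfectoid tower arises from $(R,p)$ by \cite{Ish26,IS25}. Its generic fiber has a simple elliptic singularity.
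\end{example}

\end{document}
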